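\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{remark}{Remark}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{proof}
{\noindent{\em Proof\/}.}{{ $\Box$}\smallskip\par}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\re}{\operatorname{Re}}

\title{Weighted magic squares, the Mayer--Vietoris sequence,
and Saito's duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
W.~Ebeling expressed the reduced monodromy zeta functions of a weighted
magic square and of its transpose by complementary minors, and he derived
Saito's duality from this. We give a short proof which uses no Newton
polyhedra and no stratification. Up to homotopy, the Milnor fibre is
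covered by one open set for each monomial. Every intersection of these sets
has the homotopy type of a group on which the monodromy acts by a
translation. The formula then follows from the Mayer--Vietoris sequence.
\end{abstract}

\section*{Introduction}
Arnold's strange duality of the 14 exceptional unimodal singularities is an
early instance of mirror symmetry. K.~Saito \cite{S} found that it is
reflected in the characteristic polynomials of the monodromy.
M.~Kobayashi \cite{Ko} described it as the transposition of an integer
matrix $C$, a weighted magic square. W.~Ebeling \cite{E} linked these two
observations. His main general result \cite[Theorem~1]{E} computes the
reduced zeta functions attached to $C$ and $C^t$ from complementary minors
of $C$, and it implies Saito's duality \cite[Corollary~1]{E}. Here we give a
simpler proof of this theorem and of its corollary. The other two theorems
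of \cite{E} concern finite lists of K3 surfaces. They are proved there by
displaying matrices, and we do not treat them.

The proof in \cite{E} cuts the Milnor fibre along the coordinate tori. It
rests on the multiplicativity of the zeta function over these locally closed
strata, and on the theorem of D.~N.~Bernstein, A.~G.~Kouchnirenko, and
A.~G.~Khovanskii \cite{BKKh} on the Euler characteristic of a non-degenerate
hypersurface in a torus. The same strata are used by M.~Oka \cite{O}, and by
Ebeling and S.~M.~Gusein-Zade \cite{EG}, who obtain an equivariant Saito
duality from A.~N.~Varchenko's formula \cite{Va}. A stratum can also be
studied through its monomial map to a hyperplane in a torus (see e.g.\
\cite{Ga}). On that route one still needs the multiplicativity over strata,
together with the Euler characteristics of such hyperplanes and of bundles
over them.

We need none of these results. Our starting point is that a sum with
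positive real part has a summand with positive real part. So we thicken the
Milnor fibre $f=1$ to the set $\re f>0$ and cover this set according to
which monomial of $f$ has positive real part. A convexity argument
identifies the intersections, up to homotopy, with subgroups of tori. The
infinite groups contribute nothing to the zeta function, and the finite
groups give exactly the factors in Ebeling's formula. The only tools are
elementary singular homology and the Smith normal form.

The use of positivity of monomials goes back to F.~Pham \cite{Ph} for sums of
powers, and to B.~G.~Cooper \cite{Co} for singularities of cycle type (see
C.~Hertling and M.~Mase \cite{HM}). They work with the closed set on which
all monomials are real and non-negative, whereas we work with an open cover.
For the corollary we borrow from \cite{EG} the idea that Saito's duality
holds when the monodromy generates the group of diagonal symmetries. We
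obtain it in any number of variables, a generality which also follows from
\cite{EG}.

\section{Weighted magic squares}
We use the terminology of \cite{Ko,E}. Let
$W_{\bf a}=(a_1,\ldots,a_n;h)$ and $W_{\bf b}=(b_1,\ldots,b_n;k)$ be
{\em reduced weight systems}, i.e.\ tuples of positive integers with
$\gcd(a_1,\ldots,a_n)=\gcd(b_1,\ldots,b_n)=1$.

\begin{definition}
A {\em weighted magic square} of weight $(W_{\bf a},W_{\bf b})$ is an
$n\times n$ matrix $C=(c_{ij})$ of non-negative integers such that
$\sum_j c_{ij}a_j=h$ for all $i$ and $\sum_i b_ic_{ij}=k$ for all $j$. It is
{\em primitive} if $|\det C|=h=k$.
\end{definition}

Throughout, $C$ is a weighted magic square with $\det C\neq0$. This covers
the setting of \cite[Section~1]{E}, where $a_0:=h-\sum a_j$ is non-zero and
$B:=(c_{ij}-1)$ is invertible: one has $\det C=(h/a_0)\det B$.

Put $I_0:=\{1,\ldots,n\}$. For $I,J\subset I_0$ we write $I',J'$ for the
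complements and $C_{IJ}$ for the submatrix with rows in $I$ and columns in
$J$. Let $a_J:=\gcd(a_j,\ j\in J)$ and $b_I:=\gcd(b_i,\ i\in I)$. By
convention $a_\emptyset=h$, $b_\emptyset=k$, and the empty matrix has
determinant $1$.

\begin{definition}
A set $J\subset I_0$ is {\em special}, with {\em row set} $I$, if $|I|=|J|$
and $C_{IJ'}=0$.
\end{definition}

For any $I\subset I_0$ let
$$J(I):=\{j \mid c_{ij}\neq0 \mbox{ for some } i\in I\}.$$
The rows of $C$ are linearly independent, so $|J(I)|\geq|I|$. Hence the row
set $I$ of a special set $J$ consists of all rows vanishing outside $J$, and
$J=J(I)$. Thus {\em the special sets correspond bijectively to the sets $I$
with $|J(I)|=|I|$}. If $J$ is special, then $a_J$ divides $h$, because
$h=\sum_{j\in J}c_{ij}a_j$ for $i\in I$.

\section{The zeta function}
The rows of $C$ define monomials and a polynomial on $\CC^n$,
$$m_i(x):=x_1^{c_{i1}}\cdots x_n^{c_{in}},\qquad f:=m_1+\cdots+m_n.$$
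The singularity of $f$ need not be isolated. We multiply points of $\CC^n$
coordinatewise, so that $m_i(xz)=m_i(x)m_i(z)$. The point
$$\tau:=\bigl(e^{2\pi\sqrt{-1}\,a_1/h},\ldots,
e^{2\pi\sqrt{-1}\,a_n/h}\bigr)$$
satisfies $m_i(\tau)=1$ for all $i$. The monodromy of the Milnor fibre
$F:=f^{-1}(1)$ is the map $\theta:x\mapsto\tau x$.

Homology is taken with rational coefficients. If $\theta$ acts on a space
$V$ whose total homology is finite dimensional, we set
$$\zeta_V(t):=\prod_{p\geq0}
\det\bigl({\rm id}-t\,\theta_\ast|_{H_p(V)}\bigr)^{(-1)^p}.$$
We want to compute the reduced zeta function
$\widetilde\zeta_C(t):=\zeta_F(t)/(1-t)$.

Let $\HH:=\{y\in\CC\mid\re y>0\}$. Logarithms and powers on $\HH$ are the
principal ones. Consider the $\theta$-invariant open sets
$$U:=f^{-1}(\HH),\qquad
U_I:=\{x\in U\mid m_i(x)\in\HH \mbox{ for all } i\in I\}.$$
The map $(x,y)\mapsto(y^{a_1/h}x_1,\ldots,y^{a_n/h}x_n)$ is a homeomorphism
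$F\times\HH\to U$, so the inclusion $F\subset U$ is a homotopy equivalence.
Since $\re f=\sum\re m_i$, the sets $U_{\{1\}},\ldots,U_{\{n\}}$ cover $U$.
Their intersections are the sets $U_I$ with $I\neq\emptyset$. We compare
them with the groups
$$G_I:=\{x\in(\CC^\ast)^{J(I)}\mid m_i(x)=1 \mbox{ for all } i\in I\}.$$
On $G_I$ the map $\theta$ acts as the translation by
$\tau_I:=(\tau_j)_{j\in J(I)}\in G_I$.

\begin{lemma}\label{LemCover}
For $I\neq\emptyset$ there is a homotopy equivalence $U_I\to G_I$ which
commutes with $\theta$.
\end{lemma}

\begin{proof}
Since $C$ is invertible, the monomials can be rescaled independently.
Namely, for $y\in\HH^I$ let $u_i:=\log y_i$ for $i\in I$ and $u_i:=0$
otherwise, and put $\sigma(y):=\exp(C^{-1}u)\in(\CC^\ast)^n$, the
exponential being taken coordinatewise. Then $m_i(\sigma(y))$ equals $y_i$
for $i\in I$ and $1$ for $i\notin I$. Let
$$Z:=\{z\in\CC^n\mid m_i(z)=1 \mbox{ for all } i\in I\}
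=G_I\times\CC^{J(I)'}$$
and $r:=\sum_{i\notin I}m_i$. The substitution $x=\sigma(y)z$, with inverse
$y=(m_i(x))_{i\in I}$, $z=\sigma(y)^{-1}x$, gives a homeomorphism
$$U_I\cong\Bigl\{(z,y)\in Z\times\HH^I \Bigm|
\re\Bigl(r(z)+\sum_{i\in I}y_i\Bigr)>0\Bigr\}.$$
Under it $\theta$ becomes $(z,y)\mapsto(\tau z,y)$. The projection of this
set to $Z$ has convex fibres, and it has the continuous section given by
$y_i=1+|r(z)|$ for $i\in I$. Moving $y$ along straight lines retracts the set
onto this section. So both projections $U_I\to Z\to G_I$ are homotopy
equivalences, and they commute with $\theta$.
\end{proof}

\begin{lemma}\label{LemGroup}
Let $I\subset I_0$ and $J=J(I)$. The total homology of $G_I$ is finite
dimensional, and
$$\zeta_{G_I}(t)=\begin{cases}
1 & \mbox{if } |J|>|I|,\\
(1-t^{h/a_J})^{a_J|\det C_{IJ}|/h} & \mbox{if } |J|=|I|.
\end{cases}$$
\end{lemma}

\begin{proof}
The group $G_I$ is the kernel of the homomorphism
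$(\CC^\ast)^J\to(\CC^\ast)^I$ with exponent matrix $C_{IJ}$, which has rank
$|I|$. By the Smith normal form, $G_I$ is the product of a finite group and
$(\CC^\ast)^{|J|-|I|}$, and it has order $|\det C_{IJ}|$ if $|J|=|I|$.

If $|J|>|I|$, write $G_I=K\times\CC^\ast$. A translation of $\CC^\ast$ is
homotopic to the identity. Hence $H_p(G_I)\cong H_p(K)\oplus H_{p-1}(K)$
compatibly with $\theta$, and the factors of $\zeta_{G_I}(t)$ cancel in
pairs.

If $|J|=|I|$, then $\tau_I$ has order $\ell=h/a_J$. So $\theta$ permutes the
finite set $G_I$ in $|\det C_{IJ}|/\ell$ cycles of length $\ell$, and each
cycle contributes $1-t^\ell$.
\end{proof}

We arrive at Ebeling's theorem. In both products, $I$ denotes the row set of
the special set $J$ of $C$.

\begin{theorem}\label{ThmZeta}
One has
\begin{eqnarray*}
\widetilde\zeta_C(t) & = & \prod_{J\ {\rm special}}
(1-t^{h/a_J})^{(-1)^{|J|+1}a_J|\det C_{IJ}|/h},\\
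\widetilde\zeta_{C^t}(t) & = & \prod_{J\ {\rm special}}
(1-t^{k/b_{I'}})^{(-1)^{|J'|+1}b_{I'}|\det C_{I'J'}|/k}.
\end{eqnarray*}
\end{theorem}

\begin{proof}
For invariant open sets $V,W$ the Mayer--Vietoris sequence gives
$\zeta_{V\cup W}=\zeta_V\zeta_W/\zeta_{V\cap W}$; the left side is defined
whenever the right side is. By induction on the number of open sets and by
Lemma~\ref{LemCover},
$$\zeta_F=\zeta_U=\prod_{I\neq\emptyset}\zeta_{U_I}^{(-1)^{|I|+1}}
=\prod_{I\neq\emptyset}\zeta_{G_I}^{(-1)^{|I|+1}}.$$
Since $G_\emptyset$ is a point, division by $1-t$ adds the factor for
$I=\emptyset$. Now Lemma~\ref{LemGroup} gives the first formula.

The equation $C_{IJ'}=0$ is equivalent to $(C^t)_{J'I}=0$. So $J$ is special
for $C$ with row set $I$ if and only if $I'$ is special for $C^t$ with row
set $J'$. The second formula is therefore the first one for $C^t$, which has
weight $(W_{\bf b},W_{\bf a})$.
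\end{proof}

\begin{remark}
In \cite{E} the second formula is written with $b_{J'}$ in place of
$b_{I'}$. The weights $b_i$ belong to the rows of $C$, so this notation
presupposes a numbering of the rows for which $I=J$. Such a numbering always
exists. As $\det C\neq0$, the rows can be permuted, together with the $b_i$,
so that no diagonal entry vanishes. Then $I\subset J(I)$ for all $I$, and
$I=J$ for every special set $J$.
\end{remark}

\section{Saito's duality}
The {\em Saito dual} \cite{S} of a rational function
$\psi(t)=\prod_{\ell|h}(1-t^\ell)^{\alpha_\ell}$ is
$$\psi^\ast(t):=\prod_{\ell|h}(1-t^{h/\ell})^{-\alpha_\ell}.$$

\begin{corollary}\label{CorSaito}
If $C$ is primitive, then
$$\widetilde\zeta_{C^t}(t)=\widetilde\zeta_C^\ast(t)^{(-1)^{n-1}}.$$
In particular, $\widetilde\zeta_{C^t}(t)=\widetilde\zeta_C^\ast(t)$ for
$n=3$.
\end{corollary}

\begin{proof}
The element $\tau$ has order $h=|\det C|$, so it generates $G_{I_0}$. Let
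$J$ be special with row set $I$, and put $d_J:=|\det C_{IJ}|$. Since
$C_{IJ'}=0$, we have $|\det C_{I'J'}|=h/d_J$.

The projection $G_{I_0}\to G_I$ is onto. Indeed, given the coordinates in
$J$, the remaining equations $m_i=1$, $i\in I'$, can be solved for the
coordinates in $J'$ by taking logarithms, because $\det C_{I'J'}\neq0$. Hence
$\tau_I$ generates $G_I$, which means that $h/a_J=d_J$. The same argument for
$C^t$ gives $k/b_{I'}=|\det C_{I'J'}|=h/d_J$. Theorem~\ref{ThmZeta} now
reads
$$\widetilde\zeta_C(t)=\prod_{J\ {\rm special}}
(1-t^{d_J})^{(-1)^{|J|+1}},\qquad
\widetilde\zeta_{C^t}(t)=\prod_{J\ {\rm special}}
(1-t^{h/d_J})^{(-1)^{n-|J|+1}},$$
and the claim follows.
\end{proof}

The case $n=3$ contains \cite[Corollary~1]{E}.

As an example, take the singularity $E_{13}$ with $f=x^5y+y^3+z^2$ and
$W_{\bf a}=(4,10,15;30)$. Its transpose $x^5+xy^3+z^2$ is the singularity
$Z_{11}$ with $W_{\bf b}=(6,8,15;30)$. The groups $G_I$ for $f$ have the
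following orders:
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
I & \emptyset & \{1\} & \{2\} & \{3\} & \{1,2\} & \{1,3\} & \{2,3\} & I_0\\
\hline
|G_I| & 1 & \infty & 3 & 2 & 15 & \infty & 6 & 30\\ \hline
\end{array}
$$
The six finite groups give the Saito dual pair
$$\widetilde\zeta_C(t)=
\frac{(1-t^2)(1-t^3)(1-t^{30})}{(1-t)(1-t^6)(1-t^{15})},\qquad
\widetilde\zeta_{C^t}(t)=
\frac{(1-t^2)(1-t^5)(1-t^{30})}{(1-t)(1-t^{10})(1-t^{15})}.$$
These are the characteristic polynomials of the two monodromy operators, of
degrees $13$ and $11$.

\end{document}
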